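\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Ga{{\mathbb G}_a}
\def\g{{\mathfrak g}}
\def\OO{{\mathcal O}}

\begin{document}
\title{Homogeneous spaces with a ring of conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A condition on a homogeneous space $X=G/H$ is an algebraic cycle,
taken up to the numbers of points in which it meets general translates of other cycles.
Conditions are known to form a ring when $X$ is spherical, but not in general.
We determine all homogeneous spaces of connected complex algebraic groups
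on which conditions can be multiplied.
They are the spaces of dimension at most two
and the spaces all of whose equivariant completions have finitely many orbits.
For reductive $G$ this gives the converse of the theorem of De Concini and Procesi:
the ring of conditions exists only if $X$ is spherical.
For arbitrary $X$ we embed the group of conditions in a ring
that computes all intersection indices,
and for linear $G$ we describe the image in dimension one.
\end{abstract}
\maketitle

\section{Conditions, indices and products}\label{secCond}

A \emph{homogeneous space} is a variety $X=G/H$,
where $G$ is a connected complex algebraic group and $H$ is a closed subgroup.
We put $n=\dim X$. Subvarieties are closed and irreducible,
and ``general'' means ``in a dense Zariski open set''.
Let $Y_1,\ldots,Y_m\subset X$ be subvarieties whose codimensions add up to $n$.
By Kleiman's theorem \cite{Kl}, general translates $g_1Y_1,\ldots,g_mY_m$
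meet transversally in a fixed finite number of points.
This number is the \emph{intersection index} $I(Y_1,\ldots,Y_m)$.
It extends to cycles by linearity.
Two cycles $Y,Y'$ of codimension $k$ are \emph{equivalent}
if $I(Y,W)=I(Y',W)$ for all cycles $W$ of dimension $k$.
The equivalence classes form the \emph{group of conditions} $C^*(X)=\bigoplus_kC^k(X)$.

De Concini and Procesi introduced this group as a foundation for classical enumerative geometry.
They proved that intersection of general translates makes it a ring for symmetric spaces \cite{DP}.
Their argument applies whenever $X$ is \emph{spherical},
i.e.\ $G$ is reductive and a Borel subgroup has a dense orbit in $X$; see \cite{DC}.
They also gave a space for which the construction fails;
see \cite[Section 2]{Ki} for an account of these results.
This leaves the question of which homogeneous spaces have a ring of conditions.
We answer it for every $G$ in Theorem~\ref{thmMain}.
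The main step is to show that any continuous family of orbits at infinity
gives a hypersurface and a surface that cannot be multiplied.

To make the negative results as strong as possible,
we ask of a product only that it give the correct indices.

\begin{definition}\label{dfProduct}
A cycle $P$ is a \emph{product} of the cycles $Y,Z$
if $I(P,W)=I(Y,Z,W)$ for all cycles $W$ of the complementary dimension.
The space $X$ \emph{has a ring of conditions} if any two cycles have a product.
\end{definition}

\begin{corollary}\label{corClassical}
Let $Y,Z$ be subvarieties.
If the class of $gY\cap Z$ in $C^*(X)$ is the same for all general $g$,
then it is a product of $Y$ and $Z$.
\end{corollary}
\begin{proof}
For each fixed $W$ we have $I(gY\cap Z,W)=I(Y,Z,W)$ when $g$ is general.
\end{proof}

\begin{corollary}\label{corSurface}
If $n\leq2$, then $X$ has a ring of conditions.
\end{corollary}
\begin{proof}
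Apart from the case where one factor is $X$,
a general intersection $gY\cap Z$ is a finite set of constant cardinality.
All points of $X$ are equivalent.
\end{proof}

\begin{example}[cf.\ \cite{DP}]\label{exC3}
Let $\C^3$ act on itself by translations,
$Y=\{z_2+z_1z_3=0\}$ and $Z=\{z_3=0\}$.
The translate of $Y$ by $(a,b,c)$ meets $Z$ in the line $z_2-b=c(z_1-a)$.
Lines with different directions are not equivalent,
since a plane can be parallel to just one of them.
So the class of the intersection varies with $c$.
\end{example}

\section{Completions and the ring $N^*(X)$}\label{secN}

A \emph{completion} of $X$ is a smooth projective $G$-variety
containing $X$ as a dense open orbit.
A completion $M'$ \emph{dominates} $M$
if the identity of $X$ extends to a morphism $\pi\colon M'\to M$.
We write
\par\smallskip
$\partial M=M\setminus X$ for the boundary of $M$,

$Y_M$ for the closure in $M$ of a subvariety or a cycle $Y$ of $X$,

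$N^*(M)$ for the ring of cycles on $M$ modulo numerical equivalence,

$\g$ for the Lie algebra of $G$, whose elements give vector fields on $M$.
\par\smallskip\noindent
A set of negative dimension is empty, and we identify $N^n(M)$ with $\Z$.
Since $G$ is connected, it acts trivially on $N^*(M)$
and preserves every component of a closed invariant set.

\begin{definition}\label{dfGood}
Let $Y\subset X$ be a subvariety of codimension $k$.
The completion $M$ is \emph{good} for $Y$
if $\dim(Y_M\cap O)\leq\dim O-k$ for every orbit $O\subset M$.
It is good for a cycle if it is good for all its components.
\end{definition}

The number of orbits in this definition may be infinite.
We need five facts, whose proofs and sources are given in Section~\ref{secFacts}.
\par\smallskip\noindent
[{\bf 1}] Completions exist, and any two are dominated by a third.

\noindent
[{\bf 2}] Every subvariety has a good completion.

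\noindent
[{\bf 3}] Let $M$ be good for a subvariety $Y$ of codimension $k$, and let $S\subset M$ be locally closed.
Then $\dim(gY_M\cap S)\leq\dim S-k$ for general $g$.
If $S$ is invariant, this holds for every $g$.

\noindent
[{\bf 4}] If $M$ is good for $Y$ and $\pi\colon M'\to M$ dominates it,
then $M'$ is good for $Y$ and $\pi^*[Y_M]=[Y_{M'}]$.

\noindent
[{\bf 5}] Every class in $N^*(M)$ is represented by a cycle
whose components meet finitely many given subvarieties properly.
In particular it has the form $[W_M]$ for a cycle $W$ of $X$.

\begin{definition}\label{dfClass}
Let $N^*(X)$ be the direct limit of the rings $N^*(M)$ under pull back.
The \emph{class} $c(Y)\in N^*(X)$ of a cycle $Y$
is the image of $[Y_M]$ for any completion $M$ that is good for $Y$.
\end{definition}

By [{\bf 1}], [{\bf 2}] and [{\bf 4}], the map $c$ is well defined and additive.
The maps $\pi^*$ are injective because $\pi_*\pi^*$ is the identity.
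The projection formula gives
\begin{equation}\label{eqProj}
\alpha\cdot c(W)=\alpha\cdot[W_M]
\qquad\text{for }\alpha\in N^k(M),\ \dim W=k,
\end{equation}
whether or not $M$ is good for $W$.

For spherical spaces the next statement is part of the theorem of De Concini and Procesi,
and we follow their method.

\begin{theorem}\label{thmEmbed}
Let $X$ be any homogeneous space.

{\rm(1)} $I(Y_1,\ldots,Y_m)=c(Y_1)\cdots c(Y_m)$ whenever the codimensions add up to $n$.

{\rm(2)} The map $c$ induces an embedding $C^*(X)\to N^*(X)$.

{\rm(3)} A cycle $P$ is a product of $Y,Z$ if and only if $c(P)=c(Y)c(Z)$.
\end{theorem}
\begin{proof}
We may assume that the $Y_i$ are subvarieties. Take $M$ good for all of them.
Applying [{\bf 3}] $m$ times, we find $g_1,\ldots,g_m$
such that the varieties $g_i(Y_i)_M$ have no common point on $\partial M$.
As $\partial M$ is projective, this is an open condition on $(g_1,\ldots,g_m)$.
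Thus general translates of the closures meet only in $X$,
where they meet transversally. This proves (1).

By \eqref{eqProj} and [{\bf 5}], a class $\alpha\in N^k(X)$
with $\alpha\cdot c(W)=0$ for all $k$-dimensional $W$ is zero.
Together with (1) this gives (2) and (3).
\end{proof}

Thus $X$ has a ring of conditions exactly when $C^*(X)$ is a subring of $N^*(X)$.

\section{Existence of the ring of conditions}\label{secMain}

\begin{definition}\label{dfModal}
A prime divisor $D\subset\partial M$ is \emph{modal} if it contains no dense orbit.
\end{definition}

Equivalently, all orbits in $D$ have dimension at most $n-2$.
By Rosenlicht's theorem \cite{Ros}, this is also equivalent to the existence
of a nonconstant invariant rational function on $D$.

\begin{lemma}\label{lmModal}
If some completion has infinitely many orbits, then some completion has a modal divisor.
\end{lemma}
\begin{proof}
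Take a minimal closed invariant subset $S$ with infinitely many orbits.
It is irreducible and has no dense orbit, so it lies in the boundary.
Blow up $S$ and resolve the singularities equivariantly.
The preimage of $S$ is a divisor, and one of its components maps onto $S$.
That component is modal.
\end{proof}

\begin{theorem}\label{thmMain}
For $n\geq3$ the following are equivalent.

{\rm(1)} Every completion of $X$ has finitely many orbits.

{\rm(2)} $C^*(X)=N^*(X)$, and for any subvarieties $Y,Z$ and general $g$
the cycle $gY\cap Z$ is a product of $Y$ and $Z$.

{\rm(3)} $X$ has a ring of conditions.

{\rm(4)} Every hypersurface and every surface in $X$ have a product with real coefficients.
\end{theorem}

The proof is in Section~\ref{secProofs}.

\begin{corollary}\label{corSpherical}
Let $G$ be reductive. Then $X$ has a ring of conditions if and only if it is spherical.
\end{corollary}
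\begin{proof}
Every equivariant embedding of a spherical space has finitely many orbits \cite{LV}.
A nonspherical space has a projective embedding with infinitely many orbits,
by Akhiezer's theorem \cite{Ak},
and an equivariant resolution of it is a completion with the same property.
So for $n\geq3$ Theorem~\ref{thmMain} applies.

By Corollary~\ref{corSurface}, it remains to see that $X$ is spherical when $n\leq2$.
If it is not, Lemma~\ref{lmModal} gives a modal divisor $D$.
Then $n=2$ and $D$ is a curve of fixed points.
Let $p$ be a smooth point of $D$.
By complete reducibility, a nonzero covector on $T_pD$ lifts
to an invariant element $y$ of the completed local ring of $M$ at $p$.
The fields of $\g$ annihilate $y$, and $dy(p)\neq0$.
Hence they cannot span the tangent space at a general point, a contradiction.
\end{proof}

\begin{example}\label{exSchubert}
Ordered triangles in $\PP^2$ and cuspidal plane cubics
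form homogeneous spaces of ${\rm PGL}_3$ of dimensions $6$ and $7$.
Twisted cubics form a homogeneous space of ${\rm PGL}_4$ of dimension $12$.
The Borel subgroups of these groups have dimensions $5$ and $9$.
So these three classical spaces of enumerative geometry have no ring of conditions.
Their intersection indices can still be computed in $N^*(X)$, by Theorem~\ref{thmEmbed}.
\end{example}

\begin{corollary}\label{corGroups}
Let $G$ act on $X=G$ by left translations.
Then $X$ has a ring of conditions if and only if $\dim G\leq2$,
or $G$ is commutative and has no subgroup isomorphic to $\Ga^2$.
\end{corollary}
\begin{proof}
We find the groups satisfying condition (1) of Theorem~\ref{thmMain}.
Let $L$ be the largest connected linear subgroup of $G$,
so that $G/L$ is an abelian variety.

Suppose that $L$ has a connected two-dimensional subgroup $K$
which is either $\Ga^2$ or noncommutative.
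In the first case $K$ acts on $\PP^2$ by translations.
In the second case $K=\C\times\C^*$ with the law $(b,t)(x,y)=(b+t^dx,ty)$ for some $d\geq1$,
and it acts on $\PP^2$ by
$[z_0:z_1:z_2]\mapsto[z_0:bz_0+t^dz_1:t^dz_2]$.
Both actions have a dense orbit and fix the line at infinity pointwise.
Resolving the graph of the orbit map,
we get a completion $\overline K$ of $K$ that maps onto $\PP^2$,
and therefore has infinitely many orbits.
Then $G\times^K\overline K$ is a smooth quasiprojective embedding of $G$
with infinitely many orbits.
It lies in a completion (see Section~\ref{secFacts}), so (1) fails.

If there is no such $K$, then $L$ is solvable,
its unipotent radical $U$ has dimension at most one,
and a maximal torus $T$ centralizes $U$.
Thus $L=T\times U$.
As $G$ is generated by $L$ and a central subgroup \cite{Ros}, it is commutative.
Conversely, if $G$ is commutative and does not contain $\Ga^2$, then $L$ has this form.

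It remains to check (1) for such groups.
The map $G\to G/L$ extends to any completion,
since a rational map from a smooth variety to an abelian variety is a morphism.
The fibre over the origin is a completion of $L$ with the same number of orbits.
So we may assume that $G=T\times U$.
Let $D$ be a prime divisor in the boundary of a completion,
and let $S\subset T$ be the largest subtorus fixing $D$ pointwise.
It acts on the normal bundle of $D$ by a faithful character, so $\dim S\leq1$.
General $T$-orbits in $D$ have dimension $\dim T-\dim S$.
Hence one of them is dense, unless $\dim S=\dim U=1$.
In this last case every nonzero $S$-invariant rational function has order zero along $D$.
Apply this to the functions $x-a$, where $x$ is the coordinate on $U$ and $a\in\C$.
We see that $x$ restricts to a nonconstant function on $D$.
This function is fixed by $T$ and translated by $U$, so $G$ has a dense orbit in $D$.
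Now (1) follows from Lemma~\ref{lmModal}.
\end{proof}

\section{Conditions of dimension one}\label{secCurves}

Let $n\geq2$, $\alpha\in N^{n-1}(X)$, and let $D$ be a modal divisor of some completion.
Pass to a dominating completion on which $\alpha$ is defined,
and let $\alpha\cdot D$ be the intersection number of $\alpha$ with the strict transform of $D$.
By the projection formula it does not depend on the choice.
If $\alpha$ is defined on $M$, only the modal divisors of $M$ can give nonzero numbers.

\begin{lemma}\label{lmCurve}
For every one-dimensional cycle $P$ of $X$ and every modal divisor $D$ we have $c(P)\cdot D=0$.
\end{lemma}
\begin{proof}
In a good completion the closure of a curve meets no orbit of dimension at most $n-2$.
\end{proof}

For linear groups this is the only obstruction.

\begin{theorem}\label{thmCurves}
Let $G$ be linear. Then
$$
C^{n-1}(X)\otimes\Q=
\{\alpha\in N^{n-1}(X)\otimes\Q\colon\ \alpha\cdot D=0\text{ for all modal }D\}.
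$$
\end{theorem}

The proof is in Section~\ref{secProofs}.
When $X$ has no ring of conditions,
we do not describe the image of $C^k(X)$ for $0<k<n-1$.

\begin{corollary}\label{corTest}
Let $G$ be linear, let $Y,Z$ be subvarieties of total codimension $n-1$,
and let $M$ be good for both.
Then $Y,Z$ have a product with rational coefficients if and only if,
for general $g$, the set $gY_M\cap Z_M$ meets no modal divisor of $M$.
\end{corollary}
\begin{proof}
By [{\bf 3}], for general $g$ this set has dimension at most one
and meets $\partial M$ in a finite set.
It is therefore the support of an effective cycle of class $c(Y)c(Z)$
with no component in $\partial M$.
Such a cycle has intersection number zero with a boundary divisor exactly when it misses that divisor.
Apply Theorems~\ref{thmEmbed} and~\ref{thmCurves}.
\end{proof}

\section{Proofs of Theorems \ref{thmMain} and \ref{thmCurves}}\label{secProofs}

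\subsection{Intersections with a moving end}
The following lemma reproduces Example~\ref{exC3} near an arbitrary modal divisor.
An invariant function on the divisor takes the place of the direction of a line.

\begin{lemma}\label{lmMoving}
Let $n\geq3$, let $D\subset M$ be a modal divisor,
and let $\varphi$ be a nonconstant invariant rational function on $D$.
There are a hypersurface $Y\subset X$, a surface $Z\subset X$,
a connected classical neighborhood $\Omega$ of the identity in $G$,
and a holomorphic map $p\colon\Omega\to D$ such that

{\rm(i)} $p(g)$ lies in the closure of $gY\cap Z$ for every $g\in\Omega$;

{\rm(ii)} $\varphi$ is regular at the points $p(g)$, and $\varphi(p(g))$ is not constant.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $D$.
Let $m\geq0$ be the largest integer
such that all the fields of $\g$ are sections of $\mathcal I^mT_M$.
Choose a general point $q\in D$ and a local equation $x$ of $D$ at $q$.
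Then $\partial M$ coincides with $D$ near $q$ and is smooth there,
and $\varphi$ is regular at $q$ with $d\varphi(q)\neq0$.
Moreover some field $\xi\in\g$ has the form
$$
\xi=x^m\eta,\qquad \eta(q)\neq0 .
$$

Since $n\geq3$, a general plane $\Pi\subset T_qM$ does not contain $\eta(q)$.
Such a plane is also transverse to $D$, and $d\varphi$ is nonzero on the line $\Pi\cap T_qD$.
Complete $x$ to a system of algebraic local coordinates $x,y,u_1,\ldots,u_{n-2}$ centered at $q$,
such that $\Pi$ is the common kernel of the $du_i$ and $du_1(\eta(q))\neq0$.
Put
$$
f=u_1+x^my .
$$
If $m\geq1$, then $(\eta f)(q)\neq0$. If $m=0$, we arrange this by rescaling $y$.
The germs $\{f=0\}$ and $\{u_1=\cdots=u_{n-2}=0\}$ at $q$ are smooth and are not contained in $D$.
Let $Y$ and $Z$ be the subvarieties of $X$ whose closures have these germs.

For $g$ near the identity and $v$ near $q$,
the function $f(g^{-1}v)-f(v)$ is divisible by $x^m$.
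Indeed, write $g=\exp\zeta$. Then
$$
f(g^{-1}v)-f(v)=-\int_0^1(\zeta f)\bigl(\exp(-s\zeta)v\bigr)\,ds ,
$$
where $\zeta f\in\mathcal I^m$ and the ideal $\mathcal I^m$ is invariant.
So on the surface $Z_M$, with its coordinates $(x,y)$, we have
\begin{equation}\label{eqResidual}
f(g^{-1}v)=x^m\bigl(y+r(g,x,y)\bigr).
\end{equation}
Here $r$ is holomorphic, it vanishes when $g$ is the identity, and
\begin{equation}\label{eqDer}
\frac{d}{ds}\Big|_{s=0}r(\exp s\xi,0,0)=-(\eta f)(q)\neq0 .
\end{equation}
By the implicit function theorem, the equation $y+r=0$ has a holomorphic solution $y=y(g,x)$.
By \eqref{eqResidual}, for small $x\neq0$ the point $(x,y(g,x))$ lies in $gY\cap Z$.
So $p(g)=(0,y(g,0))$ satisfies (i).
By \eqref{eqDer}, the function $y(g,0)$ is not constant.
Since $\varphi$ has nonzero derivative along the curve $Z_M\cap D$ at $q$, we get (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}
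The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate.
\par\smallskip
(1)$\Rightarrow$(2). This is the argument of \cite{DP}.
By [{\bf 5}], every class in $N^*(M)$ is represented by a cycle
meeting the finitely many orbit closures properly.
This cycle is $W_M$ for a cycle $W$ of $X$ for which $M$ is good.
So $c$ is surjective.

Let $Y,Z$ have codimensions $k,l$, and let $M$ be good for both.
By [{\bf 3}], a general $g$ satisfies
$$
\dim(gY_M\cap Z_M\cap O)\leq\dim O-k-l
$$
for all of the finitely many orbits $O$.
Since $M$ is smooth, every component of $gY_M\cap Z_M$ has dimension at least $n-k-l$.
Hence each component has exactly this dimension and meets $X$,
and $M$ is good for $gY\cap Z$.
The intersection multiplicities equal one by Kleiman's theorem.
Thus $c(gY\cap Z)=c(Y)c(Z)$.
\par\smallskip
(4)$\Rightarrow$(1). Suppose that (1) fails.
By Lemma~\ref{lmModal} there is a modal divisor $D\subset M$.
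Take $\varphi,Y,Z,\Omega,p$ as in Lemma~\ref{lmMoving},
and a completion $\pi\colon M'\to M$ that is good for $Y$ and $Z$.
We shall find a modal divisor $D'\subset M'$ with
\begin{equation}\label{eqPositive}
c(Y)c(Z)\cdot D'>0 .
\end{equation}

By [{\bf 3}], the set $B=Z_{M'}\cap\partial M'$ has dimension at most one.
Again by [{\bf 3}], there is a dense Zariski open set $G_0\subset G$ such that for $g\in G_0$ the set
$$
C_g=gY_{M'}\cap Z_{M'}
$$
has dimension at most one and meets $\partial M'$ in finitely many points.
Thus $C_g$ is the support of an effective cycle of class $c(Y)c(Z)$
with no component in the boundary.

Let $g\in\Omega\cap G_0$.
By (i) and the properness of $\pi$, there is a point $p'(g)\in C_g\cap B$ over $p(g)$.
By (ii), $\varphi(p(g))$ takes infinitely many values on $\Omega\cap G_0$.
So some irreducible curve $\Gamma\subset B$ contains infinitely many points $p'(g)$
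with distinct values $\varphi(p(g))$.

Let $D'\subset\partial M'$ be the closure of $G\Gamma$. It is irreducible and invariant.
By [{\bf 3}],
$$
1\leq\dim(Z_{M'}\cap D')\leq\dim D'-(n-2),
$$
so $D'$ is a divisor.
We have $\pi(\Gamma)\subset D$, and hence $\pi(D')\subset D$.
The function $\varphi\circ\pi$ is therefore an invariant rational function on $D'$.
It is regular at the chosen points of $\Gamma$ and takes distinct values there.
So $D'$ is modal.
It meets $C_g$ for some $g\in G_0$ and contains no component of $C_g$.
This proves \eqref{eqPositive}.

Now let $P$ be any one-dimensional cycle of $X$ with real coefficients.
Replace $M'$ by a dominating completion that is good for $P$,
and $D'$ by its strict transform. This preserves \eqref{eqPositive}.
By [{\bf 5}] there is a divisor $W$ on $X$ with $[W_{M'}]=[D']$.
Theorem~\ref{thmEmbed}, formula \eqref{eqProj} and Lemma~\ref{lmCurve} give
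$$
I(P,W)=c(P)\cdot D'=0,\qquad I(Y,Z,W)=c(Y)c(Z)\cdot D'>0 .
$$
So $P$ is not a product of $Y$ and $Z$, and (4) fails. \qed

\subsection{Proof of Theorem \ref{thmCurves}}
One inclusion is Lemma~\ref{lmCurve}.
For the other, let $\alpha\in N^{n-1}(M)\otimes\Q$ be orthogonal to all modal divisors.
After a blow-up and a resolution, we may assume that $\partial M$ is a divisor.
We write $\alpha$ as a difference of rational curves,
and then deform them until their branches at the modal divisors cancel.
The use of formal arcs modulo $G(\C[[t]])$ goes back to Luna and Vust \cite{LV}.
For deformations of free curves see \cite[II.3]{Ko1}.
\par\medskip
\textbf{(1)} \emph{The space $N^{n-1}(M)\otimes\Q$ is spanned by rational curves meeting $X$.}

Let $\lambda$ be a divisor class of degree zero on all such curves. We must show that $\lambda=0$.
Since $G$ is a rational variety, there are a smooth projective variety $R$,
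a birational morphism $\sigma\colon R\to\PP^r$, and a surjective morphism $\rho\colon R\to M$.
Write $\rho^*\lambda=a\sigma^*h+\sum a_iE_i$,
where $h$ is the hyperplane class and the $E_i$ are the exceptional prime divisors.
The map $\sigma$ is an isomorphism over the complement of a closed set $S\subset\PP^r$
of codimension at least two.
A general line avoids $S$, and its lift shows that $a=0$.

Fix $i$, and take an arc in $R$ transverse to $E_i$ at a point lying on no other $E_j$.
Any arc in $\PP^r$ that agrees with its image to sufficiently high order
lifts to an arc with the same property.
Consider the maps $\PP^1\to\PP^r$ given by $r+1$ polynomials of large degree
whose jets at $0$ are prescribed in this way.
Evaluation at any other point of $\PP^1$ is a surjective affine map
from this space of polynomials to $\C^{r+1}$.
By a dimension count, a general such map meets $S$ only at $0$,
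and its lift meets $\rho^{-1}(X)$.
The degree of $\rho^*\lambda$ on the lift is $a_i$, so $a_i=0$.
Thus $\rho^*\lambda=0$, and $\lambda=0$.
\par\medskip
\textbf{(2)} \emph{Jets at a modal divisor.}

Let $\mathfrak a\subset\OO_M$ be the ideal of $n\times n$ minors of the map $\g\otimes\OO_M\to T_M$.
For a modal divisor $D\subset M$, let $e_D\geq1$ be the order of $\mathfrak a$ along $D$.
Let $D^\circ\subset D$ be the dense invariant open set
where $\partial M$ is smooth and $\mathfrak a$ is the $e_D$-th power of the ideal of $D$.
For the other components $D$ of $\partial M$, let $D^\circ$ be the dense orbit.

Fix $\ell$ with $\ell\geq2e_D$ for all modal $D\subset M$.
Let $J_D$ be the variety of arcs modulo $t^{\ell+1}$
that start in $D^\circ$ and are transverse to $D$.
It is smooth and irreducible, and $G_\ell=G(\C[t]/t^{\ell+1})$ acts on it.
We claim the following.
\par\smallskip
$(*)$ If the jets of two arcs $\gamma,\gamma'$ lie in one $G_\ell$-orbit of $J_D$,
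then their lifts to any dominating completion
have the same order of contact with every boundary divisor.
\par\smallskip
It suffices to find $g\in G(\C[[t]])$ with $g\gamma=\gamma'$.
Indeed, the lifts then also differ by $g$, and boundary divisors are invariant.
Since $G$ is smooth, elements of $G_\ell$ lift to $G(\C[[t]])$.
So we may assume that $\gamma\equiv\gamma'$ modulo $t^{\ell+1}$.
In local coordinates, $g\gamma=\gamma'$ is a system of $n$ equations for $g$.
The identity solves it modulo $t^{2e_D+1}$,
and the Jacobian matrix at the identity has an $n\times n$ minor of order $e_D$ in $t$.
The Hensel--Newton lemma gives an exact solution.
\par\medskip
\textbf{(3)} \emph{Deforming the branches of a rational curve.}

Let $f\colon\PP^1\to M$ be a nonconstant map whose image meets $X$.
The image $\mathcal G$ of $\g\otimes\OO_{\PP^1}\to f^*T_M$ is globally generated of rank $n$.
So $f^*T_M$ is globally generated, i.e.\ $f$ is free.
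The evaluation map of the family of deformations of $f$ is then smooth.
Therefore a general deformation avoids any given closed set of codimension two
and is transverse to $\partial M$.
We replace $f$ by such a deformation.
Now $f$ meets $\partial M$ transversally, at points $p_1,\ldots,p_s\in\PP^1$
with $f(p_i)\in D_i^\circ$, where the $D_i$ are components of $\partial M$.

Let $\mathcal E\subset f^*T_M$ be the subsheaf of sections tangent to $D_i$ at each $p_i$.
It contains $\mathcal G$, and $\mathcal E/\mathcal G$ is supported at the $p_i$.
Since $H^1(\PP^1,\mathcal G)=0$, we get $H^1(\PP^1,\mathcal E)=0$, and the map
\begin{equation}\label{eqOnto}
H^0(\PP^1,\mathcal E)\longrightarrow\bigoplus_i(\mathcal E/\mathcal G)_{p_i}
\end{equation}
is surjective.
By the vanishing of $H^1$, the space of maps $\tilde f$ with $\tilde f(p_i)\in D_i$ for all $i$
is smooth at $f$, with tangent space $H^0(\PP^1,\mathcal E)$.
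Let $\mathcal M_f$ be an irreducible open neighborhood of $f$ in this space,
on which $\tilde f(p_i)\in D_i^\circ$ and the crossings at the $p_i$ remain transverse.
Intersection numbers are constant in a family,
so these maps meet $\partial M$ only at the $p_i$.

Fix a local parameter $t$ at each $p_i$.
Taking jets and translating them defines a morphism
\begin{equation}\label{eqJets}
\mathcal M_f\times\prod_{D_i\text{ modal}}G_\ell\longrightarrow\prod_{D_i\text{ modal}}J_{D_i}.
\end{equation}
The tangent space of $J_{D_i}$ at the jet of $f$ is $\mathcal E_{p_i}/t^{\ell+1}(f^*T_M)_{p_i}$.
The tangent space of the $G_\ell$-orbit is the image of $\mathcal G_{p_i}$.
So the surjectivity of \eqref{eqOnto} shows that \eqref{eqJets} is dominant.
\par\medskip
\textbf{(4)} \emph{Cancelling the branches.}

By step (1), after multiplying $\alpha$ by a positive integer we have
$$
\alpha=\sum_j (f_j)_*[\PP^1]-\sum_k (f'_k)_*[\PP^1],
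$$
where the maps are as in step (3) and repetitions are allowed.
For each modal $D\subset M$ we have $\alpha\cdot D=0$.
So the two collections cross $D$ the same number of times, say $b_D$.
The products of the morphisms \eqref{eqJets} for the two collections
are dominant morphisms to the same irreducible variety $\prod_DJ_D^{\,b_D}$.
Their images intersect.
Hence we can deform the curves so that the branches of the two collections at the modal divisors
are paired, with the jets of each pair in one $G_\ell$-orbit.
Let $P$ be the restriction to $X$ of the deformed cycle. Then $[P_M]=\alpha$.

Take $\pi\colon M'\to M$ good for $P$.
The largest open set over which $\pi$ is an isomorphism is invariant,
and its complement has codimension at least two.
So it contains $D^\circ$ for every nonmodal $D$.
Thus only the branches at modal divisors can meet an exceptional divisor $E$ of $\pi$.
By $(*)$ their contributions cancel, so $[P_{M'}]\cdot E=0=\pi^*\alpha\cdot E$.
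By the projection formula, $[P_{M'}]$ and $\pi^*\alpha$ also agree on $\pi^*N^1(M)$.
These divisors together generate $N^1(M')$. Hence $c(P)=\alpha$. \qed

\section{Background on equivariant completions}\label{secFacts}

This section justifies the facts [{\bf 1}]--[{\bf 5}] of Section~\ref{secN}.

\subsection{Completions and moving cycles}
Every normal quasiprojective $G$-variety is a dense invariant open subset of a projective $G$-variety.
See \cite{Su} for linear groups and \cite{Br} for the general case.
A projective $G$-variety has a projective equivariant resolution
that is an isomorphism over its smooth locus; see \cite[Chapter 3]{Ko2}.
So completions exist.
By resolving the closure of a graph, we can make any equivariant morphism
from $X$ to a projective $G$-scheme extend to a completion that dominates a given one.
This gives [{\bf 1}].

The first statement of [{\bf 5}] is Chow's moving lemma \cite{Rob}.
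The second follows by applying it to the components of $\partial M$.

\subsection{Existence of good completions}
The construction is to flatten the multiplication map $G\times Y\to X$.
It is due to Tevelev \cite{Te} for tori
and to Tevelev and Vogiannou \cite{TV} for homogeneous spaces.
We recall it in the form needed for [{\bf 2}].

Let $Y$ have codimension $k$,
and let $\overline G$ be a completion of $G$ for the action by left translations.
For $x\in X$, let $F_x$ be the closure in $\overline G$ of $\{g\in G\colon g^{-1}x\in Y\}$,
with its reduced structure.
It has dimension $\dim G-k$, and $F_{hx}=hF_x$.
So $x\mapsto F_x$ is an equivariant morphism from $X$
to a projective Hilbert scheme of $\overline G$.
Choose a completion $M$ to which it extends,
and let $\mathcal F\subset\overline G\times M$ be the resulting flat family.

By flatness, $\mathcal F\cap(G\times M)$ is, as a set, the closure of its part over $X$.
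It therefore equals $\{(g,x)\colon g^{-1}x\in Y_M\}$.
Hence for every $x\in M$ the set $\{g\colon g^{-1}x\in Y_M\}$ has codimension at least $k$ in $G$.
This set is the preimage of $Y_M\cap Gx$ under the orbit map $g\mapsto g^{-1}x$,
whose fibres all have the same dimension. So $M$ is good for $Y$.

\subsection{Translates and pull backs}
Let $M$ be good for $Y$, and let $f\colon S\to M$ be any morphism of varieties.
Consider the set $\{(g,s)\in G\times S\colon g^{-1}f(s)\in Y_M\}$.
Its fibres over $S$ have dimension at most $\dim G-k$.
Projecting to $G$, we get
\begin{equation}\label{eqDim}
\dim f^{-1}(gY_M)\leq\dim S-k
\end{equation}
for general $g$.
If $f$ is equivariant, the left side does not depend on $g$. This proves [{\bf 3}].

Let $\pi\colon M'\to M$ dominate $M$.
Each orbit of $M'$ maps onto an orbit of $M$ with fibres of constant dimension.
Since $Y_{M'}\subset\pi^{-1}(Y_M)$, the completion $M'$ is good for $Y$.
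By \eqref{eqDim} for $S=\partial M'$,
the set $\pi^{-1}(Y_M)\cap\partial M'$ has dimension less than $n-k$.
So $Y_{M'}$ is the only component of $\pi^{-1}(Y_M)$ of dimension at least $n-k$.
The refined pull back of $[Y_M]$ is supported on $\pi^{-1}(Y_M)$
and restricts to $[Y]$ over $X$; see \cite[Section 8.1]{Fu}.
It therefore equals $[Y_{M'}]$, which proves [{\bf 4}].

\end{document}
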